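\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\RE}{\textup{Re}\,}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\EEE}{\mathbb{E}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}
\newcommand{\scp}[2]{\langle #1|#2\rangle}
\newcommand{\form}[3]{\langle #1|#2|#3\rangle}
\newcommand{\GAP}{\textup{GAP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dbar}{\overline{\Delta}}

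\title{Optimal Error Bounds for Canonical Typicality\\ of GAP Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be a density matrix on $\Hilbert_a\otimes\Hilbert_b$. Teufel, Tumulka, and Vogel showed that for $\GAP(\rho)$-most wave functions $\psi$, the reduced density matrix $\rho_a^\psi$ is close to $\tr_b\rho$ if the largest eigenvalue $\|\rho\|$ is small enough in terms of $\dim\Hilbert_a$. We determine the true size of the error. For every $\rho$, for arbitrary separable $\Hilbert_a$ and $\Hilbert_b$, and over the whole tail of the distribution, we prove upper and lower bounds on $\|\rho_a^\psi-\tr_b\rho\|_{\tr}$ that agree up to absolute constants. They are given by deterministic norms of the correlations between $a$ and a system that purifies $\rho$. It follows that, when $\|\rho\|$ is small, canonical typicality holds if and only if a smoothed conditional min-entropy is large. We also obtain simple bounds that improve both the exponential and the polynomial bound known before. Finally, we prove L\'evy's lemma for GAP measures with the optimal constant in the exponent, which is $1$ instead of $1/(288\pi^2)$.
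\end{abstract}

\section{Introduction}

A closed quantum system in a pure state can look thermal to an observer who has access to only a part of it. Canonical typicality \cite{GLTZ06,PSW06} is one precise form of this observation. It says that if $\psi$ is uniformly distributed over the unit sphere of a large subspace of $\Hilbert=\Hilbert_a\otimes\Hilbert_b$, then the reduced density matrix $\rho_a^\psi:=\tr_b\pr{\psi}$ hardly depends on $\psi$.

Teufel, Tumulka, and Vogel \cite{TTV} extended this statement to the measure $\GAP(\rho)$, also called the Scrooge measure \cite{JRW94,GLTZ06b}. This measure is defined for every density matrix $\rho$, and for a canonical $\rho$ it describes wave functions in thermal equilibrium. Let us write
\be
\Delta(\psi):=\bigl\|\rho_a^\psi-\tr_b\rho\bigr\|_{\tr}
\ee
for the error in the trace norm. The main theorem of \cite{TTV} asserts that, if $d_a:=\dim\Hilbert_a<\infty$, then with $\GAP(\rho)$-probability at least $1-\delta$,
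\be\label{old1}
\Delta(\psi)\leq 48\pi\, d_a\sqrt{\|\rho\|\ln(12d_a^2/\delta)}\,.
\ee
A second theorem there, which builds on work of Reimann \cite{Reimann08}, gives for $\|\rho\|<1/4$ and at the same confidence level
\be\label{old2}
\Delta(\psi)\leq\sqrt{28\,d_a^5\tr\rho^2/\delta}\,.
\ee

In this paper, we ask how large $\Delta(\psi)$ actually is. A first answer (Corollary~\ref{cor:simple}) is that, up to an absolute constant $C$, both \eqref{old1} and \eqref{old2} are superseded by
\be\label{new1}
\Delta(\psi)\leq C\Bigl(\sqrt{\bigl(d_a^2+\ln(2/\delta)\bigr)\tr\rho^2}+\|\rho\|\ln(2/\delta)\Bigr)\,.
\ee
However, no expression in $d_a$ and the eigenvalues of $\rho$ can be accurate for every $\rho$, since the error also depends on the eigenvectors. Our main result (Theorem~\ref{thm:main}) is a two-sided estimate for each individual $\rho$. Let $c$ be an auxiliary system that purifies $\rho$, and let $K=\rho_{ac}-\rho_a\otimes\rho_c$. We show that the mean of $\Delta$ is, up to absolute constants, a certain norm of $K$, which in finite dimension is the value of a semidefinite program. Three further norms of $K$ describe the tail of $\Delta$ down to probabilities that are exponentially small in $1/\|\rho\|$. For still smaller probabilities, the same norms must be applied to a version of $K$ in which the large eigenvalues of $\rho$ are damped. Nothing is assumed about $\rho$, and $d_a$ may be infinite. Since the estimate is two-sided, it yields a necessary and sufficient condition for canonical typicality (Corollary~\ref{cor:iff}).

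The bound \eqref{old1} was derived from a version of L\'evy's lemma: a function with Lipschitz constant 1 deviates from its $\GAP(\rho)$-mean by more than $\eps$ with probability at most $6\exp(-\eps^2/288\pi^2\|\rho\|)$ \cite[Thm.~2]{TTV}. Our second result (Theorem~\ref{thm:Levy}) replaces the exponent by $-\eps^2/\|\rho\|$, which is optimal.

Let us comment on related work. McGinley and Schuster \cite{MS25} and Mok et al.\ \cite{MHHP26} derived approximations to the moments of $\GAP(\rho)$ for highly mixed $\rho$. In \cite{MS25} they are used for upper bounds on the fluctuations of $\rho_a^\psi$ in terms of the least min-entropy of $b$ after a measurement on $a$. For recent applications of typicality for GAP measures, see \cite{ITV26,SHPM26}. We are not aware of earlier matching lower bounds for general $\rho$. In the neighboring problem of decoupling by a Haar-distributed unitary, one-shot bounds in terms of smooth entropies are known \cite{DBWR14}, and Cheng et al.\ \cite{CGLQ26} found the exact exponential rate of the mean error for tensor powers of a fixed state.

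Our proof of Theorem~\ref{thm:main} uses two known results on Gaussian quadratic forms. One is the non-commutative Khintchine inequality of Lust-Piquard and Pisier \cite{LPP91} in the iterated form of Haagerup and Pisier \cite{HP93}. The other is a moment bound in normed spaces, conjectured by Adamczak, Lata\l a, and Meller \cite{ALM20} and recently proved by Bednorz, Martynek, and Meller \cite{BMM26}. We include short proofs of the complex versions that we need. What we add is the reduction of $\Delta$ to such a form and the treatment of the normalization of $\psi$, which changes the answer in the far tail.

Section~\ref{sec:back} contains the motivation and the definitions. The results are stated and discussed in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:concl} is a brief summary.

\section{Motivation and Background}\label{sec:back}

\subsection{Motivation}

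An upper bound such as \eqref{old1} tells us that small subsystems display canonical typicality, but not where the phenomenon ends. It also measures the size of $a$ by $d_a$, which is infinite already for a single oscillator, although only a few of its levels may be populated. One would like to know which property of $\rho$ is responsible.

The following picture suggests an answer. If $\rho$ arises from entanglement with a system $c$, then a $\GAP(\rho)$-distributed $\psi$ can be produced by a completely random quantum measurement on $c$ \cite{JRW94}. Canonical typicality then means that the outcome of this measurement reveals almost nothing about $a$. The error should therefore measure that part of the correlations between $a$ and $c$ which a random measurement on $c$ can detect. The norms defined below make this quantitative.

\subsection{Mathematical Setup}\label{sec:setup}

All Hilbert spaces are separable. The letter $C$ denotes positive absolute constants whose value may change between occurrences, and $x\asymp y$ means $y/C\leq x\leq Cy$. We write $\|\cdot\|$, $\|\cdot\|_2$, and $\|\cdot\|_{\tr}$ for the operator, Hilbert--Schmidt, and trace norm, and $\mu(f)$ for the mean of $f$ under the measure $\mu$. The unit sphere $\SSS(\Hilbert)$ carries the metric $d(\psi,\phi)=\arccos\RE\scp{\psi}{\phi}$. Tensor factors $I$ are often omitted.

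\paragraph{GAP measure.}
Let $\rho=\sum_np_n\pr{n}$ with orthonormal $|n\rangle$ and $p_n>0$. Let $g=(g_n)$ be a standard complex Gaussian sequence, i.e., the $g_n$ are independent with density $\pi^{-1}e^{-|z|^2}$. Then
\be
Z:=\sum_n\sqrt{p_n}\,\bar g_n|n\rangle
\ee
has the Gaussian distribution $\mathrm G(\rho)$ with covariance $\rho$. With $R:=\|Z\|^2$, the GAP measure is given by
\be\label{GAPdef}
\GAP(\rho)(f)=\EEE\bigl[R\,f(Z/\|Z\|)\bigr]\,.
\ee
We put $\rho_a:=\tr_b\rho$, $\rho_b:=\tr_a\rho$, and $\Dbar:=\GAP(\rho)(\Delta)$.

\paragraph{Correlation operator.}
Let $\Hilbert_c$ have an orthonormal basis $(e_n)$ indexed like the $p_n$. We write operators on $\Hilbert_a\otimes\Hilbert_c$ in block form, $X=\sum_{n,m}X_{nm}\otimes|e_n\rangle\langle e_m|$. The purification $\sum_n\sqrt{p_n}|n\rangle\otimes e_n$ of $\rho$ has the reduced density matrices $\rho_c=\sum_np_n\pr{e_n}$ and $\rho_{ac}$, where $(\rho_{ac})_{nm}=\sqrt{p_np_m}\tr_b|n\rangle\langle m|$. The non-zero eigenvalues of $\rho_{ac}$ are those of $\rho_b$. The \emph{correlation operator} is
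\be
K:=\rho_{ac}-\rho_a\otimes\rho_c\,.
\ee
It is self-adjoint, of trace class, and satisfies $\tr_cK=0$.

\paragraph{Norms.}
A \emph{test operator} is a bounded operator $Y$ on $\Hilbert_a\otimes\Hilbert_c$ with finitely many non-zero blocks. Its partial transpose $Y^\Gamma$ has the blocks $(Y^\Gamma)_{nm}=Y_{mn}$. Put
\be\label{bracket}
[Y]:=\max\Bigl\{\|Y\|,\ \|Y^\Gamma\|,\ \|\tr_cY^*Y\|^{1/2},\ \|\tr_cYY^*\|^{1/2}\Bigr\}\,.
\ee
For a trace class operator $X$ on $\Hilbert_a\otimes\Hilbert_c$ we define the dual norm
\be
\|X\|_*:=\sup\bigl\{|\tr(Y^*X)|:[Y]\leq1\bigr\}
\ee
and, with $X_B:=\tr_a(BX)$ for operators $B$ on $\Hilbert_a$,
\be
\sigma_1(X):=\sup_{v\in\SSS(\Hilbert_c)}\bigl\|X(I\otimes\pr{v})\bigr\|_*\,,\quad
\sigma_2(X):=\sup_{\|B\|\leq1}\|X_B\|_2\,,\quad
\sigma_\infty(X):=\sup_{\|B\|\leq1}\|X_B\|\,.
\ee
All four norms are at most $\|X\|_{\tr}$. For real $k\geq1$ we combine them into
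\be
M_k(X):=\|X\|_*+\sqrt k\,\bigl(\sigma_1(X)+\sigma_2(X)\bigr)+k\,\sigma_\infty(X)\,.
\ee

\paragraph{Damping.}
For $t>0$ let
\be
L(t):=\sum_n\ln(1+tp_n)\,,\qquad K_t:=t\,(I+t\rho_c)^{-1/2}K(I+t\rho_c)^{-1/2}\,.
\ee
The function $L$ is an increasing bijection of $(0,\infty)$. For $k\geq1$ we set
\be\label{epsk}
\eps_k:=\frac{\|\tr_cK_t\|_{\tr}+M_k(K_t)}{k}\,,\qquad\text{where }L(t)=k\,.
\ee

\section{Main Results}\label{sec:results}

\subsection{Statements}

We begin with the two-sided estimate and L\'evy's lemma, and then turn to consequences that involve only familiar quantities.

\begin{thm}[Generalized canonical typicality, optimal bounds]\label{thm:main}
There is an absolute constant $C_0\geq1$ such that the following holds for all separable $\Hilbert_a,\Hilbert_b$ and every density matrix $\rho$ on $\Hilbert=\Hilbert_a\otimes\Hilbert_b$.
\begin{enumerate}
\item[(a)] The mean error satisfies $\frac1{768}\|K\|_*\leq\Dbar\leq2\|K\|_*$.
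\item[(b)] For every $k\geq1$,
\begin{align}
\GAP(\rho)\Bigl\{\psi\in\SSS(\Hilbert):\bigl\|\rho_a^\psi-\tr_b\rho\bigr\|_{\tr}>C_0\,\eps_k\Bigr\}&\leq3e^{-k/4}\,,\label{upper}\\
\GAP(\rho)\Bigl\{\psi\in\SSS(\Hilbert):\bigl\|\rho_a^\psi-\tr_b\rho\bigr\|_{\tr}\geq\eps_k/C_0\Bigr\}&\geq e^{-C_0k}\,.\label{lower}
\end{align}
\item[(c)] If $1\leq k\leq1/\|\rho\|$, then $\eps_k\asymp M_k(K)$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:quantile}
Let $\eps(\delta)$ be the best possible right-hand side in \eqref{old1} for the given $\rho$, i.e., the least $\eps$ with $\GAP(\rho)\{\Delta>\eps\}\leq\delta$. If $\ell:=\ln(1/\delta)\geq2C_0$, then part (b) says that
\be
\eps_{\ell/2C_0}/C_0\leq\eps(\delta)\leq C_0\,\eps_{4\ell+5}\,.
\ee
If also $4\ell+5\leq1/\|\rho\|$, which for a macroscopic system is no practical restriction, then by part (c)
\be
\eps(\delta)\asymp\|K\|_*+\sqrt{\ln(1/\delta)}\,\bigl(\sigma_1(K)+\sigma_2(K)\bigr)+\ln(1/\delta)\,\sigma_\infty(K)\,.
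\ee
\hfill$\diamond$
\end{rmk}

In the next theorem, $\cos_+:=\max\{\cos,0\}$.

\begin{thm}[L\'evy's lemma for GAP measures, optimal exponent]\label{thm:Levy}
Let $\rho$ be a density matrix on a separable Hilbert space $\Hilbert$, let $\mu=\GAP(\rho)$, and let $p=\|\rho\|$.
\begin{enumerate}
\item[(a)] For every non-empty Borel set $S\subset\SSS(\Hilbert)$,
\be\label{Urysohn}
\mu(S)\leq e^{p/2}\Bigl(\int\mu(d\psi)\,\cos_+^2d(\psi,S)\Bigr)^{1/p}\,.
\ee
\item[(b)] If $f:\SSS(\Hilbert)\to\RRR$ has Lipschitz constant $\eta>0$ and $0\leq\eps\leq\pi/2$, then
\be\label{Levy}
\mu\bigl\{f\geq\mu(f)+\eta\eps\bigr\}\leq e^{p/2}\bigl(\cos^2\eps+2p\bigr)^{1/p}\leq Ce^{-\eps^2/p}\,.
\ee
For $\eps>\pi/2$, the set on the left is empty.
\item[(c)] If $f:\SSS(\Hilbert)\to\RRR$ satisfies $|f(\psi)-f(\phi)|\leq\bigl\|\pr\psi-\pr\phi\bigr\|_{\tr}$ for all $\psi,\phi$, then for every $\eps\geq0$,
\be
\mu\bigl\{f\geq\mu(f)+\eps\bigr\}\leq e^{p/2}\,e^{-\eps^2/4p}\,.
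\ee
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:simple}
In the setting of Theorem~\ref{thm:main}, let $0<\delta<1$. Each of the bounds
\begin{align}
\Delta(\psi)&\leq\Dbar+2\sqrt{\|\rho\|\ln(2/\delta)}\,,\label{simple1}\\
\Delta(\psi)&\leq C\Bigl(\Dbar+\sqrt{\tr\rho^2\,\ln(2/\delta)}+\|\rho\|\ln(2/\delta)\Bigr)\label{simple2}
\end{align}
holds with $\GAP(\rho)$-probability at least $1-\delta$. If $d_a<\infty$, then
\be\label{mean}
\Dbar\leq\sqrt{d_a\tr\rho_b^2}+\sqrt{\tr\rho^2}\leq(d_a+1)\sqrt{\tr\rho^2}\,.
\ee
\end{cor}

For the last statement, let
\be\label{hdef}
h(\rho):=\sup\bigl\{\tr(\rho_{ac}Y):Y\text{ a test operator},\ 0\leq Y\leq I,\ \tr_cY\leq I\bigr\}\,.
\ee
Without the condition $Y\leq I$, the supremum would be $2^{-H_{\min}(c|a)}$, where $H_{\min}$ is the conditional min-entropy \cite{KRS09}. Thus $-\log_2h(\rho)$ is a smoothed version of that entropy, of a kind familiar from quantum hypothesis testing (see, e.g., \cite{CGLQ26}).

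\begin{cor}\label{cor:iff}
In the setting of Theorem~\ref{thm:main},
\be\label{hbound}
\frac{h(\rho)-\|\rho\|}{768}\leq\Dbar\leq4\sqrt{h(\rho)}\,.
\ee
Along any sequence of bi-partite systems and density matrices, $\Delta\to0$ in probability if and only if $\|K\|_*\to0$. If $\|\rho\|\to0$, this is equivalent to $h(\rho)\to0$.
\end{cor}

\subsection{Discussion}

\begin{rmk}{\it Comparison to the earlier bounds.}
Since $\tr\rho^2\leq\|\rho\|$, the bound given by \eqref{simple1} and \eqref{mean} is smaller than \eqref{old1} for all $\rho$, $d_a$, and $\delta$. It has the shape of the bound of Popescu, Short, and Winter \cite{PSW06} for the uniform distribution; with a larger constant, it could also be obtained by combining their argument with \cite[Thm.~2]{TTV}. The bound \eqref{simple2}, which implies \eqref{new1}, goes beyond what L\'evy's lemma gives, because its Gaussian term involves $\tr\rho^2$, and this can be of the order $\|\rho\|^2$.

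The dynamical statement \cite[Cor.~3]{TTV} improves as well. For any measurable family of unitaries $U_t$, the time average of $\|\rho_a^{U_t\psi}-\tr_bU_t\rho U_t^*\|_{\tr}$ over an interval satisfies the hypothesis of Theorem~\ref{thm:Levy}(c), and $U_t\psi$ has distribution $\GAP(U_t\rho U_t^*)$. So this average is at most $(d_a+1)\sqrt{\tr\rho^2}+2\sqrt{\|\rho\|\ln(2/\delta)}$ with probability at least $1-\delta$.\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it The uniform distribution.}
Let $\rho=I/D$ with $D=d_ad_b$ and $d_a\geq2$. Then $K=(\Phi-I/d_a^2)\otimes I/d_b$, where $\Phi$ projects to a maximally entangled state of $a$ and a copy of $a$. The test operator $Y=\min\{1,d_a/\sqrt D\}\,d_bK$ has $[Y]\leq1$ and yields $\|K\|_*\geq\frac34\min\{1,d_a/\sqrt D\}$. A traceless unitary $B$ yields $\sigma_2(K)\geq1/\sqrt D$. Theorem~\ref{thm:main} with $k=\min\{D,\ell/2C_0\}$ and Corollary~\ref{cor:simple} now give
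\be
\eps(\delta)\asymp\min\Bigl\{1,\sqrt{\bigl(d_a^2+\ln(1/\delta)\bigr)\|\rho\|}\Bigr\}\qquad\text{for }\delta\leq e^{-2C_0}\,.
\ee
So Corollary~\ref{cor:simple} has the right order in terms of the parameters that occur in \eqref{old1}.

The same $\rho$ shows that \eqref{Levy} is optimal. The function $f(\psi)=\arcsin\RE\scp{\phi}{\psi}$ has mean 0 and Lipschitz constant 1. For fixed $0<\eps<\pi/2$, the spherical cap $\{f\geq\eps\}$ has measure $(\cos^2\eps)^{D+o(D)}$ as $D\to\infty$. Hence the first bound in \eqref{Levy} has the exact exponential rate for every such $\eps$, and the factor 1 in the exponent of the second cannot be increased. (For sharp constants in the uniform case, see \cite{AJS24}.)\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it The partial transpose is needed.}
Choose $\rho$ so that $\rho_{ac}=(I-F)/d(d-1)$, with $F$ the flip on $\CCC^d\otimes\CCC^d$; that is, let $b$ purify this state. Then $\rho_a^\psi=(I-\pr v)/(d-1)$ for a random unit vector $v$, so $\Delta=2/d$ almost surely. In contrast, the first bound in \eqref{mean} is of order $d^{-1/2}$. Without the term $\|Y^\Gamma\|$ in \eqref{bracket}, the test operator $F/\sqrt d$ would be admissible and would likewise give the wrong order $d^{-1/2}$.\hfill$\diamond$
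\end{rmk}

\begin{rmk}{\it The damping is needed.}
Consider two qubits with $\rho=(1-w)\pr{00}+w\pr{11}$ and $w\leq1/2$. Here $K=w(1-w)\,\mathrm{diag}(1,-1)^{\otimes2}$, so $M_k(K)\asymp kw$. On the other hand, $\Delta=2|x-w|$ with $x=|\scp{11}{\psi}|^2$, and by \eqref{GAPdef} $x$ has the density
\be
\frac2{w(1-w)}\Bigl(\frac{1-x}{1-w}+\frac xw\Bigr)^{-3}\asymp\frac{w^2}{(w+x)^3}
\ee
on $[0,1]$. For small $\delta\geq w^2$, the error $\eps(\delta)$ is therefore of order $w/\sqrt\delta$ and not $w\ln(1/\delta)$. Thus the restriction on $k$ in Theorem~\ref{thm:main}(c) cannot be dropped.\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it System size.}
Let $P$ be a projection of rank $r$ in $\Hilbert_a$, and let $\lambda>0$. Every $Y$ in \eqref{hdef} satisfies $Y\leq2PYP+2(I-P)$ and $\tr PYP\leq r$. Since $\rho_{ac}\leq\lambda+(\rho_{ac}-\lambda)_+$, we get
\be
h(\rho)\leq2\bigl(\lambda r+\tr(\rho_b-\lambda)_++\tr\rho_a(I-P)\bigr)\,,
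\ee
which is useful also for $d_a=\infty$. For tensor powers $\rho^{\otimes N}$ of a finite-dimensional state, the law of large numbers then shows that $\Dbar\to0$ if the von Neumann entropy of $\rho_a$ is less than that of $\rho_b$. If it is greater, then canonical typicality fails. Indeed, $\rho_a^\psi$ has the same non-zero eigenvalues as $\tr_a\pr\psi$, so it is typically concentrated on far fewer dimensions than $\rho_a^{\otimes N}$. In this sense, the relevant size of a subsystem is its entropy.\hfill$\diamond$
\end{rmk}

\section{Proofs}\label{sec:proofs}

\subsection{Gaussian Quadratic Forms}\label{sec:forms}

This subsection contains the known tools, in the form in which we use them. Let $g'$ be an independent copy of $g$. For a random element $\xi$ of a normed space we write $\|\xi\|_{L^k}=(\EEE\|\xi\|^k)^{1/k}$, where operators carry the trace norm. Gaussian concentration \cite{Ledoux01} states that a real function $F$ of $g$ with Lipschitz constant $\eta$ satisfies, for $u\geq0$ and $k\geq1$,
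\be\label{conc}
\PPP\{F>\EEE F+u\eta\}\leq e^{-u^2}\,,\qquad\|F-\EEE F\|_{L^k}\leq C\sqrt k\,\eta\,,\qquad\Var F\leq\eta^2/2\,.
\ee

For an operator $X$ on $\Hilbert_a\otimes\Hilbert_c$, put $\form uXv:=\sum_{n,m}\bar u_nv_mX_{nm}$, an operator on $\Hilbert_a$. If $X$ is a finite matrix in a product basis, then
\be
\|\form gX{g'}\|_{L^k}+\|\form gXg\|_{L^k}\leq Ck\|X\|_{\tr}\,.
\ee
(For $X$ of rank one this follows from the Cauchy--Schwarz inequality and \eqref{conc}; in general, use the singular value decomposition.) Both forms thus extend by continuity to all trace class $X$. Both sides of each estimate in Propositions~\ref{prop:K} and~\ref{prop:M} below are continuous in the trace norm, and $[Y]$ does not increase when $Y$ is compressed to a product of coordinate subspaces. It therefore suffices to prove these propositions in finite dimension. The same argument extends the following standard decoupling inequality to $Q(u,v)=\form uXv$ with $X$ of trace class.

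\begin{lemma}\label{lem:dec}
Let $Q$ be a sesquilinear map from $\CCC^D\times\CCC^D$ to a complex normed space. For $k\geq1$,
\be
\tfrac12\|Q(g,g')\|_{L^k}\leq\|Q(g,g)-\EEE Q(g,g)\|_{L^k}\leq2\|Q(g,g')\|_{L^k}\,.
\ee
\end{lemma}

\begin{proof}
Call the middle term $\alpha$. The vectors $u=(g+g')/\sqrt2$ and $u'=(g-g')/\sqrt2$ are independent and standard, and
$S:=Q(g,g')+Q(g',g)=Q(u,u)-Q(u',u')$.
By Jensen's inequality and the triangle inequality, $\alpha\leq\|S\|_{L^k}\leq2\alpha$. Replacing $g'$ by $ig'$ shows that $Q(g,g')-Q(g',g)$ has the same $L^k$ norm as $S$. Hence $\|Q(g,g')\|_{L^k}\leq\|S\|_{L^k}\leq2\|Q(g,g')\|_{L^k}$.
\end{proof}

The next statement is the iterated non-commutative Khintchine inequality \cite{LPP91,HP93}. The proof adapts the truncation method of Haagerup and Musat \cite{HM07}.

\begin{prop}\label{prop:K}
For every trace class operator $X$,
\be
\EEE\|\form gX{g'}\|_{\tr}\leq\|X\|_*\leq384\,\EEE\|\form gX{g'}\|_{\tr}\,.
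\ee
\end{prop}

\begin{proof}
The four numbers in \eqref{bracket} are the norms of the four sesquilinear forms
\be\label{four}
\sum_{n,m}\scp{\xi_n}{Y_{nm}\zeta_m}\,,\quad\sum_{n,m}\scp{\xi_m}{Y_{nm}\zeta_n}\,,\quad\sum_{n,m}\scp{\xi_{nm}}{Y_{nm}\zeta}\,,\quad\sum_{n,m}\scp{\xi}{Y_{nm}\zeta_{nm}}
\ee
on square-summable families of vectors in $\Hilbert_a$. For a square-integrable random operator $U$ on $\Hilbert_a$, let $\hat U$ have the blocks $\hat U_{nm}=\EEE[g_n\bar g'_mU]$. Then
\be\label{pairing}
\EEE\tr\bigl(U^*\form gX{g'}\bigr)=\tr(\hat U^*X)\,.
\ee
By a polynomial we mean an $\Hilbert_a$-valued polynomial in $g,\bar g,g',\bar g'$. For $Y=\hat U$, the forms \eqref{four} equal $\EEE\scp{\tilde\xi}{U\tilde\zeta}$, where $(\tilde\xi,\tilde\zeta)$ is, respectively,
\[
\Bigl(\sum\bar g_n\xi_n,\sum\bar g'_m\zeta_m\Bigr),\ \ \Bigl(\sum g'_m\xi_m,\sum g_n\zeta_n\Bigr),\ \ \Bigl(\sum\bar g_ng'_m\xi_{nm},\zeta\Bigr),\ \ \Bigl(\xi,\sum g_n\bar g'_m\zeta_{nm}\Bigr).
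\]
The monomials in each sum are orthonormal. Therefore
\be\label{hatU}
[\hat U]\leq\sup\bigl\{\|U\zeta\|_{L^2}:\zeta\text{ a polynomial of degree}\leq2,\ \|\zeta\|_{L^2}\leq1\bigr\}\,.
\ee
If $U$ is the partial isometry in the polar decomposition of $\form gX{g'}$, then $[\hat U]\leq1$, and \eqref{pairing} gives the first inequality.

For the second, let $[Y]\leq1$ and $T:=\sum\bar g_ng'_mY_{nm}$, so that $\hat T=Y$. Let $\partial_n,\bar\partial_n,\partial'_m,\bar\partial'_m$ be the derivatives with respect to $g_n,\bar g_n,g'_m,\bar g'_m$. For polynomials $\xi,\zeta$, Gaussian integration by parts gives
\begin{multline}\label{ibp}
\EEE\scp\xi{T\zeta}=\sum_{n,m}\EEE\Bigl[\scp{\bar\partial_n\xi}{Y_{nm}\bar\partial'_m\zeta}+\scp{\partial'_m\xi}{Y_{nm}\partial_n\zeta}\\
+\scp{\bar\partial_n\partial'_m\xi}{Y_{nm}\zeta}+\scp\xi{Y_{nm}\partial_n\bar\partial'_m\zeta}\Bigr]\,.
\end{multline}
On polynomials of degree at most $j$, the symmetric operator $\sum_n\partial_n^*\partial_n=\sum_n(g_n-\bar\partial_n)\partial_n$ is triangular in the monomials, with diagonal entries at most $j$. So $\sum_n\|\partial_n\zeta\|_{L^2}^2\leq j\|\zeta\|_{L^2}^2$, and the same holds for the other three kinds of derivative. The four sums in \eqref{ibp} are of the types \eqref{four}. Taking $\xi=T\zeta$, we conclude that
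\be
\|T\zeta\|_{L^2}\leq4(j+2)\|\zeta\|_{L^2}\qquad\text{if }\deg\zeta\leq j\,.
\ee
The same is true of $T^*$, since $[Y^*]=[Y]$. Hence $\|T^*T\zeta\|_{L^2}\leq24\cdot16\,\|\zeta\|_{L^2}$ if $\deg\zeta\leq2$.

Write $T=T'+T''$, where $T'$ is obtained by cutting off the singular values of $T$ at $\lambda:=192$. Since $(x-\lambda)_+\leq x^2/4\lambda$, we have $\|T''\zeta\|\leq\|T^*T\zeta\|/4\lambda$ pointwise. Thus $[\widehat{T''}]\leq1/2$ by \eqref{hatU}, and \eqref{pairing} yields
\be
|\tr(Y^*X)|\leq192\,\EEE\|\form gX{g'}\|_{\tr}+\tfrac12\|X\|_*\,.
\ee
Taking the supremum over $Y$ finishes the proof.
\end{proof}

If we apply Proposition~\ref{prop:K} to $X(I\otimes\pr v)$, whose form is $\form gXv\scp v{g'}$, we find that
\be\label{sigma1}
\sigma_1(X)\asymp\sup_{v\in\SSS(\Hilbert_c)}\EEE\|\form gXv\|_{\tr}\,.
\ee

Given Proposition~\ref{prop:K}, the next statement is a complex version of the moment estimates of \cite{ALM20} (lower bound) and \cite{BMM26} (upper bound). The use of decoupling in \eqref{W2} follows Krahmer, Mendelson, and Rauhut \cite{KMR14}. We need Talagrand's majorizing measure theorem \cite{Tal14}: every non-empty bounded set $V\subset\CCC^D$ has subsets $V_j$ with $1\leq|V_j|\leq2^{2^j}$ such that
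\be\label{MM}
\sup_{v\in V}\sum_{j\geq0}2^{j/2}\,\mathrm{dist}(v,V_j)\leq C\,\EEE\sup_{v\in V}|\scp gv|\,.
\ee

\begin{prop}\label{prop:M}
For every self-adjoint trace class operator $X$ and every $k\geq1$,
\be\label{moments}
\|\form gX{g'}\|_{L^k}\asymp M_k(X)\,,\qquad\|\form gXg\|_{L^k}\asymp\|\tr_cX\|_{\tr}+M_k(X)\,.
\ee
Moreover, if $J$ is a diagonal operator on $\Hilbert_c$ with $0\leq J\leq I$, then
\be\label{mono}
M_k(JXJ)\leq CM_k(X)\,.
\ee
\end{prop}

\begin{proof}
We may assume that $X\neq0$. The set $\cA:=\{X_B:\|B\|\leq1\}$ is closed under adjoints, and $\|\form uXv\|_{\tr}=\sup_{A\in\cA}|\form uAv|$. Put
\[
F:=\sup_{A\in\cA}|\form gA{g'}|\,,\quad\Phi(v):=\sup_{A\in\cA}|\form vAg|\,,\quad s:=\sup_{\|v\|=1}\EEE\Phi(v)\,,\quad W:=\sup_{A\in\cA}\|Ag'\|\,.
\]
By Proposition~\ref{prop:K} and \eqref{sigma1}, $\EEE F\asymp\|X\|_*$ and $s\asymp\sigma_1$. Also, $s\geq\sigma_\infty\EEE|g_1|\geq\sigma_\infty/2$.

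\emph{Lower bound.} Clearly $\|F\|_{L^k}\geq\EEE F$. Let $\gamma_k:=\|g_1\|_{L^k}\asymp\sqrt k$. Conditioning on $g'$ and on the component of $g$ along a unit vector, we obtain $\|F\|_{L^k}\geq\gamma_ks$ from Jensen's inequality. Conditioning on one component of each of $g$ and $g'$ gives $\|F\|_{L^k}\geq\gamma_k^2\sigma_\infty$. Finally, for every $A\in\cA$ we have $\|F\|_{L^k}\geq\gamma_k\EEE\|Ag'\|\geq\gamma_k\|A\|_2/\sqrt2$, by H\"older's inequality and $\EEE\|Ag'\|^4\leq2\|A\|_2^4$.

\emph{Upper bound.} As a function of $g$, $F$ has Lipschitz constant $W$. As functions of $g'$, $\EEE_gF$ and $W$ have Lipschitz constants $s$ and $\sigma_\infty$. Three applications of \eqref{conc} give
\be\label{Fk}
\|F\|_{L^k}\leq\EEE F+C\sqrt k\,(s+\EEE W)+Ck\sigma_\infty\,.
\ee
To bound $\EEE W$, apply Lemma~\ref{lem:dec} to $Q(u,v)=(\scp{Au}{Av})_{A\in\cA}$ with the supremum norm. With $V:=\{Ag':A\in\cA\}$, this gives
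\be\label{W2}
\EEE W^2\leq\sigma_2^2+2\,\EEE\sup_{A\in\cA}|\scp{Ag'}{Ag}|\leq\sigma_2^2+2\,\EEE\sup_{v\in V}\Phi(v)\,.
\ee
Fix $g'$ and choose sets $V_j$ as in \eqref{MM}. Let $i\geq0$ be the least integer with $2^{i/2}\sigma_\infty\geq s$; then $2^{i/2}\sigma_\infty\leq2s$. By \eqref{conc}, for $j\geq i$, $u\geq2$, and every vector $z$,
\be
\PPP\bigl\{\Phi(z)>2u\,2^{j/2}\sigma_\infty\|z\|\bigr\}\leq\exp(-u^22^j)\,.
\ee
We use this for $j=i$ and $z\in V_i$, and for $j>i$ and $z\in V_j-V_{j-1}$. The probability that at least one of these events occurs is at most $\sum_j2^{2^{j+1}}\exp(-u^22^j)\leq2e^{-u^2/2}$. Suppose that none occurs, let $v\in V$, and let $v_j\in V_j$ be nearest to $v$. Since $\Phi$ is a seminorm and $v_j\to v$,
\be
\Phi(v)\leq2u\sigma_\infty\Bigl(2^{i/2}\|v_i\|+\sum_{j>i}2^{j/2}\|v_j-v_{j-1}\|\Bigr)\leq Cu\bigl(sW+\sigma_\infty\EEE_gF\bigr)\,.
\ee
Integrating this tail bound and averaging over $g'$, we obtain from \eqref{W2} that $(\EEE W)^2\leq\sigma_2^2+C(s\,\EEE W+\sigma_\infty\EEE F)$. Therefore $\EEE W\leq C(\sigma_2+s+\sqrt{\sigma_\infty\EEE F})$. We insert this in \eqref{Fk} and use $\sqrt{k\sigma_\infty\EEE F}\leq k\sigma_\infty+\EEE F$. This proves the first relation in \eqref{moments}.

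The second follows from Lemma~\ref{lem:dec}, because $\EEE\form gXg=\tr_cX$ and $\|\xi\|_{L^k}\asymp\|\EEE\xi\|+\|\xi-\EEE\xi\|_{L^k}$ for every random element $\xi$. For \eqref{mono}, note that $g$ has the same distribution as $Jg+\sqrt{I-J^2}\,\tilde g$ with an independent copy $\tilde g$, and likewise for $g'$. Jensen's inequality thus gives $\|\form{Jg}X{Jg'}\|_{L^k}\leq\|\form gX{g'}\|_{L^k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Extend $\Delta$ to a function on $\Hilbert$ that is homogeneous of degree two,
\be
N(z):=\bigl\|\tr_b\pr z-\|z\|^2\rho_a\bigr\|_{\tr}\,.
\ee
Since $\tr_b\pr Z=\form g{\rho_{ac}}g$ and $R=\sum_np_n|g_n|^2$, we have $N(Z)=\|\form gKg\|_{\tr}$.

\begin{proof}[Proof of part (a)]
The weight $R$ in \eqref{GAPdef} cancels the normalization, so that exactly
\be\label{exact}
\Dbar=\EEE N(Z)=\EEE\|\form gKg\|_{\tr}\,.
\ee
As $\tr_cK=0$, the claim follows from Lemma~\ref{lem:dec} and Proposition~\ref{prop:K}.
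\end{proof}

In the tail there is no such cancellation, and $\Delta=N(Z)/R$ can be large because $R$ is small. To deal with this we tilt the Gaussian measure. For $t>0$ put
\be
q_n(t):=\frac{tp_n}{1+tp_n}\,,\qquad Z_t:=\sum_n\sqrt{q_n(t)}\,\bar g_n|n\rangle\,.
\ee
Comparing the Gaussian densities in each coordinate, we find for measurable $F\geq0$ that
\be\label{tilt}
\EEE\bigl[e^{-tR}F(\sqrt t\,Z)\bigr]=e^{-L(t)}\,\EEE F(Z_t)\,.
\ee
Furthermore, $N(Z_t)=\|\form g{K_t}g\|_{\tr}$, so Proposition~\ref{prop:M} gives for all $t>0$ and $k\geq1$
\be\label{NZt}
\|N(Z_t)\|_{L^k}\asymp\|\tr_cK_t\|_{\tr}+M_k(K_t)\,.
\ee
We also note that $\sum_nq_n(t)^2\leq\sum_nq_n(t)\leq L(t)$, because $x/(1+x)\leq\ln(1+x)$. By the Cauchy--Schwarz inequality, for every trace class $X$,
\be\label{diag}
\Bigl\|\sum_nq_n(t)X_{nn}\Bigr\|_{\tr}=\sup_{\|B\|\leq1}\Bigl|\sum_nq_n(t)\form{e_n}{X_B}{e_n}\Bigr|\leq\sqrt{L(t)}\,\sigma_2(X)\,.
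\ee

For the rest of this subsection, fix $k\geq1$ and let $t$ solve $L(t)=k$. The next lemma shows that this one value of the tilting parameter controls all smaller ones.

\begin{lemma}\label{lem:scales}
There is an absolute constant $C_1$ such that $\|N(Z_s)\|_{L^k}\leq C_1k\eps_k$ for all $0<s\leq t$.
\end{lemma}

\begin{proof}
We have $K_s=JK_tJ$, where $J$ is diagonal and
\be
J_{nn}^2=\frac{q_n(s)}{q_n(t)}=\frac st+\Bigl(1-\frac st\Bigr)q_n(s)\leq1\,.
\ee
Thus $M_k(K_s)\leq CM_k(K_t)$ by \eqref{mono}. Since $\tr_cK_s=\sum_nJ_{nn}^2(K_t)_{nn}$ and $L(s)\leq k$, the same identity and \eqref{diag} give
$\|\tr_cK_s\|_{\tr}\leq\|\tr_cK_t\|_{\tr}+\sqrt k\,\sigma_2(K_t)$.
Now use \eqref{NZt} and \eqref{epsk}.
\end{proof}

\begin{proof}[Proof of part (b)]
If $\eps_k=0$, then $K=0$, so $\Delta=0$ almost surely and both claims hold. Let $\eps_k>0$.

We first remove the weight from \eqref{GAPdef}. As $R$ is a convex combination of the $|g_n|^2$, Jensen's inequality gives $\EEE R^2\leq2$, $\EEE R^{-1/2}\leq\sqrt\pi$, and $\EEE e^{R/2}\leq2$. By H\"older's inequality, every event $E$ then satisfies
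\be\label{weight}
\frac1\pi\PPP(E)^3\leq\EEE[R\,1_E]\leq\sqrt{2\,\PPP(E)}\,.
\ee

\emph{Upper bound.} Let $\eps:=2e^4C_1\eps_k$. By Markov's inequality,
\be
\PPP\{R<k/2t\}\leq e^{k/2}\,\EEE e^{-tR}=e^{-k/2}\,,\qquad\PPP\{R\geq2k\}\leq2e^{-k}\,.
\ee
Since $e^k=\prod_n(1+tp_n)\geq t$, the remaining range $k/2t\leq R<2k$ is covered by at most $3+k/\ln2\leq5k$ intervals $[k/2s,k/s)$ with $s=t,t/2,t/4,\ldots$ For each of these, \eqref{tilt} and Lemma~\ref{lem:scales} give
\begin{subequations}
\begin{align}
\PPP\bigl\{N(Z)>\eps R,\ k/2\leq sR<k\bigr\}&\leq e^k\,\EEE\bigl[e^{-sR}\,1_{\{N(\sqrt sZ)>\eps k/2\}}\bigr]\\
&\leq e^k\,\PPP\{N(Z_s)>\eps k/2\}\\
&\leq e^k(2C_1\eps_k/\eps)^k=e^{-3k}\,.
\end{align}
\end{subequations}
Altogether, $\PPP\{N(Z)>\eps R\}\leq e^{-k/2}+2e^{-k}+5ke^{-3k}\leq4e^{-k/2}$. With \eqref{weight} we arrive at $\GAP(\rho)\{\Delta>\eps\}\leq3e^{-k/4}$.

\emph{Lower bound.} Let $m:=\|N(Z_t)\|_{L^k}\asymp k\eps_k$. Since $M_{2k}\leq2M_k$, \eqref{NZt} shows that $\|N(Z_t)\|_{L^{2k}}\leq Cm$. The Paley--Zygmund inequality for $N(Z_t)^k$ therefore gives
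\be
\PPP\{N(Z_t)\geq m/2\}\geq(1-2^{-k})^2C^{-2k}\geq e^{-C_2k}
\ee
with an absolute constant $C_2$. Moreover, $\EEE\exp(\|Z_t\|^2/2)=\prod_n(1-q_n(t)/2)^{-1}\leq\exp\sum_nq_n(t)\leq e^k$. With $C_3:=2C_2+4$, it follows that $\PPP\{\|Z_t\|^2>C_3k\}\leq\frac12e^{-C_2k}$. So $Z_t$ lies with probability at least $\frac12e^{-C_2k}$ in the cone
\be
\Omega:=\Bigl\{z\in\Hilbert:N(z)\geq\frac m{2C_3k}\|z\|^2\Bigr\}\,.
\ee
As $\Omega$ is invariant under dilations, \eqref{tilt} implies $\PPP\{Z\in\Omega\}\geq e^{-k}\,\PPP\{Z_t\in\Omega\}$. Now \eqref{lower} follows from \eqref{weight} for a large enough absolute constant $C_0$.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $p=\|\rho\|$ and $kp\leq1$. By concavity, $\ln(1+tp_n)\geq(p_n/p)\ln(1+tp)$, so that $p^{-1}\ln(1+tp)\leq k\leq t$. Hence $1+tp\leq e^{kp}\leq1+2kp$, which gives $k\leq t\leq2k$ and $1+tp\leq e$. Consequently, $K_t/k=JKJ$ with a diagonal $J$ satisfying $e^{-1/2}\leq J\leq\sqrt2$. Applying \eqref{mono} with $J/\sqrt2$ and with $e^{-1/2}J^{-1}$, we get $M_k(K_t)/k\asymp M_k(K)$. Finally, $\tr_cK=0$ implies
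\be
\tr_cK_t=t\sum_n\bigl(1-q_n(t)\bigr)K_{nn}=-t\sum_nq_n(t)K_{nn}\,,
\ee
and \eqref{diag} gives $\|\tr_cK_t\|_{\tr}/k\leq2\sqrt k\,\sigma_2(K)\leq2M_k(K)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Levy}}

We use Talagrand's transportation inequality \cite{Tal96}, which after a linear change of variables reads as follows. Let $\tau$ be a positive definite operator on $\CCC^D$, and let $\nu$ be a probability measure with finite relative entropy $H(\nu|\mathrm G(\tau))$. Then there are jointly distributed random vectors $x'\sim\mathrm G(\tau)$ and $y\sim\nu$ with
\be\label{T2}
\EEE\|\tau^{-1/2}(y-x')\|^2\leq H(\nu|\mathrm G(\tau))\,.
\ee
For the uniform distribution, Bai, Wu, and \"Ozg\"ur \cite{BWO20} derived concentration on the sphere from a sharpened form of this inequality, and \eqref{Urysohn} is then a consequence of Urysohn's inequality between volume and mean width. To treat general $\rho$, we apply \eqref{T2} to a suitable deformation $\tau$ of $\rho$.

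\begin{proof}[Proof of part (a)]
Denote the integral in \eqref{Urysohn} by $w^2$. We first assume that $\rho$ has finite rank and regard $\mathrm G(\rho)$ as a measure on the range of $\rho$. We may assume that $\mu(S)>0$, so $w>0$. Let $\nu$ have the density $\|y\|^2\,1_S(y/\|y\|)/\mu(S)$ relative to $\mathrm G(\rho)$, and let $r^2:=\int\nu(dy)\|y\|^2$. By Jensen's inequality,
\be\label{Hbound}
H:=H(\nu|\mathrm G(\rho))\leq\ln r^2-\ln\mu(S)\,.
\ee
Put
\be
\theta:=\frac1{rw}\,,\qquad G:=I+(\theta-1)\frac\rho p\,,\qquad\tau:=\rho\,G^{-2}\,.
\ee
The operator $G$ is positive definite, and by concavity of the logarithm, $\ln\det G\geq\sum_n(p_n/p)\ln\theta=p^{-1}\ln\theta$. Take $x',y$ as in \eqref{T2} and set $x:=Gx'$, so that $x\sim\mathrm G(\rho)$. Then \eqref{T2} becomes
\be
\EEE\|\rho^{-1/2}(Gy-x)\|^2\leq H+\EEE\form y{(G^2-I)\rho^{-1}}y-2\ln\det G\,.
\ee
We expand the square and use $G\rho^{-1}=\rho^{-1}+(\theta-1)/p$ to obtain
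\be
\EEE\|\rho^{-1/2}(y-x)\|^2-\frac{2(\theta-1)}p\,\EEE\,\RE\scp xy\leq H-\frac2p\ln\theta\,.
\ee
Since $\rho^{-1}\geq1/p$ and $\EEE\|x\|^2=1$, this implies
\be\label{dimT2}
r^2+1-2\theta\,\EEE\,\RE\scp xy+2\ln\theta\leq pH\,.
\ee
Almost surely $y/\|y\|\in S$, and thus $\RE\scp xy\leq\|y\|\,\|x\|\cos_+d(x/\|x\|,S)$. The Cauchy--Schwarz inequality and \eqref{GAPdef} give $\EEE\,\RE\scp xy\leq rw=1/\theta$. Together with \eqref{Hbound} and \eqref{dimT2}, we find that
\be
p\ln\mu(S)\leq\ln w^2+\bigl[(1+p)\ln r^2-r^2+1\bigr]\,.
\ee
The bracket is largest at $r^2=1+p$, where it equals $(1+p)\ln(1+p)-p\leq p^2/2$. This proves \eqref{Urysohn} for finite rank.

For general $\rho$, let $\rho_j$ be the normalized truncation of $\rho$ to its first $j$ eigenvectors. Then $\|\rho_j\|\to p$, and $\GAP(\rho_j)\to\mu$ weakly by \eqref{GAPdef} and dominated convergence. The integrand in \eqref{Urysohn} is bounded and continuous, and $\mu(S)\leq\liminf_j\GAP(\rho_j)(S)$ for open $S$. So \eqref{Urysohn} holds for open sets. For a Borel set, apply it to open neighborhoods and let their radius tend to 0.
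\end{proof}

\begin{proof}[Proof of part (b)]
We may assume that $\eta=1$ and that $S:=\{f\geq\mu(f)+\eps\}$ is not empty. The function $u:=d(\cdot,S)$ has Lipschitz constant 1 and satisfies $u\geq\mu(f)+\eps-f$, so $\mu(u)\geq\eps$. Because $d(\psi,\phi)+d(-\psi,\phi)=\pi$, the mean distance from any fixed point is $\pi/2$ under every distribution that is invariant under $\psi\mapsto-\psi$. In particular, $\eps\leq\mu(u)\leq\pi/2$.

Next we bound the variance of $u$. Put $F(z):=\|z\|\,(u(z/\|z\|)-\alpha)$, with $\alpha$ chosen so that $\EEE F(Z)=0$. Then $\alpha$ is the mean of $u$ under a distribution with the invariance just mentioned, so $|u-\alpha|\leq\pi/2$. Using polar coordinates, we see that $F$ has Lipschitz constant $\sqrt{1+\pi^2/4}$. The map $g\mapsto Z$ has Lipschitz constant $\sqrt p$, so \eqref{GAPdef} and \eqref{conc} give
\be
\Var_\mu u\leq\mu\bigl((u-\alpha)^2\bigr)=\EEE F(Z)^2\leq\frac p2\Bigl(1+\frac{\pi^2}4\Bigr)\leq2p\,.
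\ee
The derivative of $\cos_+^2$ has Lipschitz constant 2. Taylor expansion at $\mu(u)$ therefore yields $\mu(\cos_+^2u)\leq\cos^2\mu(u)+\Var_\mu u\leq\cos^2\eps+2p$, and part (a) gives the first inequality in \eqref{Levy}. The second follows from $\cos^2\eps+2p\leq e^{-\eps^2}(1+2pe^{\pi^2/4})$.
\end{proof}

\begin{proof}[Proof of part (c)]
Let again $S:=\{f\geq\mu(f)+\eps\}\neq\emptyset$. Since $\|\pr\psi-\pr\phi\|_{\tr}=2\sqrt{1-|\scp\psi\phi|^2}$, we have for every $\psi$ that
\be
\mu(f)+\eps-f(\psi)\leq2\sqrt{1-\cos_+^2d(\psi,S)}\,.
\ee
Averaging and using Jensen's inequality, we obtain $\mu(\cos_+^2d(\cdot,S))\leq1-\eps^2/4\leq e^{-\eps^2/4}$. Now apply part (a).
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:simple} and \ref{cor:iff}}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
The partial trace does not increase the trace norm, so $f=\Delta$ satisfies the hypothesis of Theorem~\ref{thm:Levy}(c). Since $e^{1/2}<2$, this gives \eqref{simple1}.

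For \eqref{mean}, write $\form gKg=(\form g{\rho_{ac}}g-\rho_a)-(R-1)\rho_a$. The random variables $\bar g_ng_m-\delta_{nm}$ are orthonormal, so
\be
\EEE\|\form g{\rho_{ac}}g-\rho_a\|_2^2=\tr\rho_{ac}^2=\tr\rho_b^2\,,\qquad\EEE(R-1)^2=\tr\rho^2\,.
\ee
The first inequality in \eqref{mean} now follows from \eqref{exact} and $\|\cdot\|_{\tr}\leq\sqrt{d_a}\|\cdot\|_2$ on $\Hilbert_a$, and the second from $\|\tr_a\rho\|_2\leq\sqrt{d_a}\|\rho\|_2$.

For \eqref{simple2} we estimate the terms of $M_k(K)$. The matrix of $K_B$ is the transpose of that of $\sqrt\rho\,(B-\tr(B\rho_a))\sqrt\rho$. Hence $\sigma_2(K)\leq2\sqrt{\tr\rho^2}$ and $\sigma_\infty(K)\leq2\|\rho\|$. To treat $\sigma_1(K)$, let $v\in\SSS(\Hilbert_c)$ and $\phi:=\sum_n\sqrt{p_n}\,\bar v_n|n\rangle$, so that $\|\phi\|^2\leq\|\rho\|$. Then $\form gKv=\tr_b|Z\rangle\langle\phi|-\scp\phi Z\rho_a$ has trace norm at most $2\|\tr_b|Z\rangle\langle\phi|\|_{\tr}$. The polar decomposition provides a contraction $B_Z$ on $\Hilbert_a$, measurable in $Z$, with $\|\tr_b|Z\rangle\langle\phi|\|_{\tr}=\scp\phi{B_ZZ}$. Thus
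\be
\EEE\|\form gKv\|_{\tr}\leq2\sqrt{\|\rho\|}\;\|\EEE B_ZZ\|\,.
\ee
With $Z'$ the independent copy of $Z$ built from $g'$,
\be
\|\EEE B_ZZ\|^2=\EEE\form{Z'}{B_{Z'}^*B_Z}Z\leq\EEE\bigl\|\tr_b|Z\rangle\langle Z'|\bigr\|_{\tr}\leq\|K\|_*+\sqrt{\tr\rho^2}\,,
\ee
where we used $\tr_b|Z\rangle\langle Z'|=\form gK{g'}+\scp{Z'}Z\rho_a$ and Proposition~\ref{prop:K}. By \eqref{sigma1}, it follows that $\sqrt k\,\sigma_1(K)\leq C(k\|\rho\|+\|K\|_*+\sqrt{\tr\rho^2})$. With Theorem~\ref{thm:main}(a) we conclude that
\be
M_k(K)\leq C\bigl(\Dbar+\sqrt{k\tr\rho^2}+k\|\rho\|\bigr)\,.
\ee
Take $k=4\ln(3/\delta)\leq7\ln(2/\delta)$. If $k\leq1/\|\rho\|$, then \eqref{simple2} follows from Theorem~\ref{thm:main}(b) and (c). Otherwise it holds because $\Delta\leq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Let $Y$ be as in \eqref{hdef}. We claim that $[Y]\leq1$. Since $Y^2\leq Y$, only $\|Y^\Gamma\|\leq1$ needs an argument. Define $A_n\xi:=\sqrt Y(\xi\otimes e_n)$, so that $Y_{nm}=A_n^*A_m$ and $\sum_nA_n^*A_n=\tr_cY\leq I$. Then
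\be
\Bigl|\sum_{n,m}\scp{\xi_m}{Y_{nm}\zeta_n}\Bigr|^2\leq\sum_{n,m}\|A_n\xi_m\|^2\sum_{n,m}\|A_m\zeta_n\|^2\leq\sum_m\|\xi_m\|^2\sum_n\|\zeta_n\|^2\,,
\ee
which proves the claim. Moreover,
\be\label{product}
\tr\bigl((\rho_a\otimes\rho_c)Y\bigr)\leq\|\rho\|\tr(\rho_a\tr_cY)\leq\|\rho\|\,.
\ee
Hence $\|K\|_*\geq h(\rho)-\|\rho\|$.

Conversely, if $[Y]\leq1$, then $YY^*$ is admissible in \eqref{hdef}. The Cauchy--Schwarz inequality and \eqref{product} give
\be
|\tr(Y^*K)|\leq\sqrt{\tr(\rho_{ac}YY^*)}+\sqrt{\tr\bigl((\rho_a\otimes\rho_c)YY^*\bigr)}\leq\sqrt{h(\rho)}+\sqrt{\|\rho\|}\,.
\ee
The test operators $I\otimes\pr{e_n}$ show that $\|\rho\|\leq h(\rho)$, so $\|K\|_*\leq2\sqrt{h(\rho)}$. Now \eqref{hbound} follows from Theorem~\ref{thm:main}(a). The remaining statements follow because $0\leq\Delta\leq2$, so that $\Delta\to0$ in probability if and only if $\Dbar\to0$.
\end{proof}

\section{Summary and Conclusions}\label{sec:concl}

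For a $\GAP(\rho)$-distributed wave function, the distance between $\rho_a^\psi$ and $\tr_b\rho$ is governed by the correlations between $a$ and a system that purifies $\rho$. Theorem~\ref{thm:main} expresses its mean and its whole tail through these correlations, for every $\rho$ and without restrictions on the dimensions. In particular, it covers the uniform distribution over the sphere in any finite-dimensional subspace, the setting of the original statement of canonical typicality. For highly mixed $\rho$, the single number $h(\rho)$ decides whether canonical typicality holds.

The bounds of Theorem~\ref{thm:main} are optimal up to absolute constants, both in the size of the error and in the logarithm of the probability; we have not determined the best values of these constants. For L\'evy's lemma we have identified the exact exponent: on the exponential scale, $\GAP(\rho)$ is at least as concentrated as the uniform distribution in complex dimension $1/\|\rho\|$.

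\end{document}
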